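\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Gr}{\overline{\mathrm{Gr}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Semismall resolutions of symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
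\keywords{Symplectic resolution, semismall resolution, moduli space of sheaves,
nilpotent orbit, quiver variety, affine Grassmannian, log discrepancy}

\begin{abstract}
Every symplectic resolution is semismall. We prove converses to this theorem.
A symplectic variety with a projective semismall resolution has a crepant model
which is smooth outside codimension six. It has a symplectic resolution if the
fibers of the semismall resolution are mildly singular. No condition on the
fibers is needed for fourfolds, moduli spaces of sheaves on K3 and abelian
surfaces, normalized nilpotent orbit closures, conical quiver varieties, or
slices in the affine Grassmannian. In particular, O'Grady's moduli spaces
$M_{2n}$ have no semismall resolution for $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a symplectic variety in the sense of Beauville \cite{Be00}. Thus $X$
is normal, and its smooth locus carries a symplectic form $\omega$ which extends
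regularly to any resolution. A resolution is \emph{symplectic} if the extended
form is nondegenerate, or equivalently if the resolution is crepant.

The existence of a symplectic resolution has been decided for several families.
Let $M_{2n}$ be the moduli space of semistable rank 2 sheaves with $c_1=0$ and
$c_2=2n$ on a generically polarized K3 surface. O'Grady \cite{OG99} resolved
$M_4$ symplectically. Choy and Kiem \cite{CK07}, and independently Kaledin and
Lehn \cite{KL07}, showed that this is impossible for $n\ge3$. Kaledin, Lehn and
Sorger \cite{KLS06} extended the result to other Mukai vectors. Nilpotent orbit
closures were treated by Fu \cite{Fu03}, quiver varieties by Bellamy and Schedler
\cite{BS21}, and slices in the affine Grassmannian by Kamnitzer, Webster, Weekes
and Yacobi \cite{KWWY}.

By work of Kaledin, Namikawa and Wierzba \cite{Ka06,Na01,Wi03}, a symplectic
resolution $f:Z\to X$ is \emph{semismall}, i.e.\ $\dim Z\times_XZ=\dim X$. This is
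the property on which the applications to perverse sheaves and Springer theory
rest. It is therefore natural to ask whether a variety without a symplectic
resolution can still have a semismall one.

The results quoted above do not answer this, because semismallness does not
force crepancy. Blowing up a smooth subvariety of codimension two in a manifold
is semismall. Moreover, outside symplectic geometry the two existence problems
differ. The cone $x_1y_1+x_2y_2+z^2=0$ is factorial and terminal, so it has no
crepant resolution. Its blow-up along the plane $y_1=y_2=z=0$ is nevertheless a
semismall resolution (cf.\ \cite{AW98}). Our main result shows that symplectic
varieties behave differently.

\begin{theorem}\label{thm:main}
Let $X$ be a symplectic variety with a projective semismall resolution
$f:Z\to X$. Then there is a projective crepant birational morphism $Y\to X$ with
$\codim\Sing Y\ge6$. Moreover, $X$ has a projective symplectic resolution in each
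of the following cases.
\begin{enumerate}
\item $\dim X\le4$.
\item Every symplectic leaf of $X$ has a dense open subset whose scheme-theoretic
preimage in $Z$ is smooth, or more generally is a normal local complete
intersection with log canonical singularities.
\item $X$ is the moduli space $M_v$ of semistable sheaves on a projective K3 or
abelian surface, for a $v$-generic polarization. Here $v=mv_0$, and $v_0$ is a
primitive Mukai vector, positive as in \cite{KLS06}, with $v_0^2\ge2$.
\item $X$ is the normalization of a nilpotent orbit closure in a simple Lie
algebra.
\item $X$ is a quiver variety $\fM_0(\alpha)=\mu^{-1}(0)/\!\!/GL(\alpha)$, with its
reduced structure.
\item $X$ is a transversal slice $\cW^\lambda_\mu$ in the affine Grassmannian of a
simple adjoint group.
\end{enumerate}
\end{theorem}

In all cases except (2) there is no further condition on $f$. In those cases a
projective symplectic resolution exists \emph{if and only if} a projective
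semismall resolution does. For moduli spaces the proof does not need
projectivity, and it strengthens the nonexistence theorems of
\cite{CK07,KL07,KLS06}.

\begin{corollary}\label{cor:moduli}
In case (3), assume $m\ge2$ and $(m,v_0^2)\ne(2,2)$. Then $M_v$ has no semismall
resolution, projective or not. In particular, $M_{2n}$ has none for $n\ge3$.
\end{corollary}

We also obtain two classifications whose statements do not involve a symplectic
form.

\begin{corollary}\label{cor:lie}
Let $G$ be a simple adjoint group.
\begin{enumerate}
\item A nilpotent orbit closure has a projective semismall resolution if and only
if it is the birational image of some $T^*(G/P)$ under the moment map.
\item A spherical Schubert variety $\Gr^\lambda$ in the affine Grassmannian of $G$
has a projective semismall resolution if and only if $\lambda$ is a sum of
minuscule coweights.
\end{enumerate}
\end{corollary}

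Choy and Kiem extract their obstruction from all the discrepancies of a
resolution, assembled in the stringy E-function. Ours uses a single discrepancy.
The starting point is the following, which is not special to symplectic
varieties.

\begin{proposition}\label{prop:test}
Let $X$ have Gorenstein canonical singularities and a projective semismall
resolution. Then $X$ has a $\qq$-factorial terminalization $Y$ with the following
property. If $E$ is a divisor over $Y$ whose center $c_Y(E)$ lies in $\Sing Y$,
then its log discrepancy satisfies
\begin{equation}\label{eq:test}
A_Y(E)>\tfrac12\codim c_Y(E).
\end{equation}
\end{proposition}

The symplectic form is then used to find divisors of small log discrepancy. For
instance, the divisor $D_2$ of Kirwan's desingularization of $M_{2n}$ has log
discrepancy $2n-3$, and its center has codimension $4n-6$ \cite{OG99,CK07}. So it
violates \eqref{eq:test}. The same equality of log discrepancy and half the
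codimension underlies Kaledin's McKay correspondence \cite{Ka02}.

Section 2 collects background material. Section 3 proves the results above,
assuming two bounds on log discrepancies. Section 4 derives the first bound from
the blow-up of a Poisson ideal, and section 5 derives the second from the Hilbert
series of a four-dimensional cone. Only the second bound uses the recent theorems
of Xu--Zhuang \cite{XZ26} and Odaka \cite{Od26}, and cases (2)--(6) do not depend
on it.

We do not prove the converse to semismallness for every symplectic variety and
every resolution. Remark \ref{rem:open} identifies a local statement that would
imply it.

\section{Preliminaries}

We work over $\cc$. Varieties are quasi-projective, except that the source of a
resolution is only required to be proper over its target. Semismallness of
$f:Z\to X$ is equivalent to
\begin{equation}\label{eq:ss}
2\codim W\ge\codim f(W)\quad\text{for all irreducible closed }W\subset Z.
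\end{equation}

Let $X$ have Gorenstein canonical singularities, as every symplectic variety does
\cite{Be00}. For a prime divisor $E$ over $X$, write $c_X(E)$ for its center. Its
log discrepancy is $A_X(E)=1+\ord_E\Omega$, where $\Omega$ is a local generator of
the canonical sheaf. For a resolution $f:Z\to X$ the divisor $D=K_Z-f^*K_X$ is
effective, and
\begin{equation}\label{eq:A}
A_X(E)=A_Z(E)+\ord_ED,\qquad A_Z(E)\ge\codim c_Z(E).
\end{equation}
Log discrepancies and codimensions of centers are preserved by \'etale maps. By
Artin approximation, formally isomorphic germs have a common \'etale
neighborhood, so we can transport divisors between them.

A \emph{$\qq$-factorial terminalization} of $X$ is a projective crepant birational
morphism $\pi:Y\to X$ with $Y$ $\qq$-factorial and terminal. Then $A_X=A_Y$. If $X$
is symplectic, so is $Y$, and $\pi$ is a Poisson map.

A \emph{symplectic cone of weight $l>0$} is a symplectic variety $N=\Spec R$ with
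$R=\bigoplus_{m\ge0}R_m$, $R_0=\cc$ and $\omega$ homogeneous of degree $l$. We
denote its vertex by $0$. We shall use three known theorems.

\begin{theorem}[{\cite[\S2]{Ka06}}]\label{thm:leaves}
A symplectic variety has finitely many symplectic leaves. Its irreducible closed
Poisson subvarieties, which include the components of its singular locus, are the
closures of the leaves.
\end{theorem}

\begin{theorem}[\cite{Na08,Na11}]\label{thm:flop}
Two $\qq$-factorial terminalizations of a symplectic cone have locally trivial
deformations to a common affine variety, and the same analytic germs occur on
both.
\end{theorem}

\begin{theorem}[\cite{XZ26,Od26}]\label{thm:cone}
Every symplectic singularity is analytically isomorphic to the vertex of a
symplectic cone. The cone carries a hyperk\"ahler cone metric whose radial vector
field generates the $\cc^*$-action.
\end{theorem}

The next lemma is a standard computation. It is one half of the formula of Li and
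Zhou for the minimal log discrepancy of a cone \cite[\S2]{LZ25}.

\begin{lemma}\label{lem:sector}
Let $N$ be a symplectic cone of dimension $2c>0$ and weight $l$. Let $y\ne0$ be a
smooth point fixed by $\mu_w\subset\cc^*$. Let $b_1,\dots,b_{2c-1}$ be the weights
of $\mu_w$ on the conormal space to the orbit at $y$, and define $e_i$ by
$e_i\equiv-b_i \pmod w$ and $0\le e_i<w$. Then there is a divisor $E$ with center
$0$ such that
\[
A_N(E)\le\frac{cl+e_1+\dots+e_{2c-1}}{w}.
\]
In particular, if $l=1$, there is such a divisor with $A_N(E)\le c$, and the
vertex is singular.
\end{lemma}

\begin{proof}
Choose a homogeneous $g$ of positive degree with $g(y)=1$. The hypersurface $g=1$
is smooth at $y$ and transversal to the orbit. Its component $T$ through $y$ is
$\mu_w$-stable. Take local coordinates $x_i$ on $T$ at $y$ of weights $b_i$. The
action map $\af^1\times T\to N$, $(\lambda,x)\mapsto\lambda\cdot x$, is dominant
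and generically finite. It pulls $\omega^c$ back to
\[
(\text{unit})\cdot\lambda^{cl-1}\,d\lambda\wedge dx_1\wedge\dots\wedge dx_{2c-1}.
\]

Let $u$ be the monomial valuation with $u(\lambda)=1$ and $u(x_i)=e_i$. A function
$h\in R_m$ pulls back to $\lambda^mh|_T$. Every monomial $\prod x_i^{k_i}$ in $h|_T$
has $\sum b_ik_i\equiv m\pmod w$, so $w$ divides $m+\sum e_ik_i$. Hence $u$
restricts on $\cc(N)$ to $q\ord_E$, where $E$ has center $0$ and $q$ is a positive
multiple of $w$. The ramification formula gives $qA_N(E)=cl+\sum e_i$.

For the last assertion take $w=1$, and note that a divisor centered at a smooth
point has log discrepancy at least $2c$.
\end{proof}

\begin{lemma}\label{lem:product}
If $X=X_1\times X_2$ is normal and has a projective semismall resolution, then so
does $X_1$.
\end{lemma}

\begin{proof}
Let $Z_b$ be a general fiber of $Z\to X_2$. By generic smoothness it is a
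projective resolution of $X_1$. The product $Z_b\times_{X_1}Z_b$ is a general fiber
of $Z\times_XZ\to X_2$, so its dimension is at most $\dim X_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first construct a terminalization adapted to a given resolution.

\begin{lemma}\label{lem:mmp}
Let $X$ have Gorenstein canonical singularities, let $f:Z\to X$ be a projective
resolution, and put $D=K_Z-f^*K_X$. There is a $\qq$-factorial terminalization $Y$
such that $Z\dashrightarrow Y$ is an open embedding on $Z-\Supp D$. If $X$ is
$\qq$-factorial and terminal, this holds with $Y=X$ for every resolution,
projective or not.
\end{lemma}

\begin{proof}
Run the minimal model program with scaling for $Z$ over $X$. Since $f$ is
birational, it terminates \cite{BCHM}:
\[
Z=Z_0\dashrightarrow Z_1\dashrightarrow\dots\dashrightarrow Z_r=Y.
\]
Here $Y$ is $\qq$-factorial and terminal, and $K_Y$ is nef over $X$. The transform
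$D_i$ of $D$ on $Z_i$ is effective and exceptional over $X$, and it equals
$K_{Z_i/X}$. The negativity lemma gives $D_r=0$, so $Y\to X$ is crepant.

Every curve contracted at the $i$-th step has negative degree on $D_i$, and hence
lies in $\Supp D_i$. So this step embeds $Z_i-\Supp D_i$ as an open subset of
$Z_{i+1}-\Supp D_{i+1}$. This proves the first assertion.

If $X$ is $\qq$-factorial, the exceptional locus of any resolution has pure
codimension one. If $X$ is also terminal, this locus is $\Supp D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Take $Y$ as in Lemma \ref{lem:mmp}, and suppose $c_Y(E)\subset\Sing Y$. The center
$c_Z(E)$ cannot meet $Z-\Supp D$, because this is a smooth open subset of $Y$.
Hence $\ord_ED>0$, and by \eqref{eq:A}
\begin{equation}\label{eq:strict}
A_Y(E)=A_X(E)>A_Z(E).
\end{equation}
By \eqref{eq:A} and \eqref{eq:ss},
\[
A_Z(E)\ge\codim c_Z(E)\ge\tfrac12\codim c_X(E)\ge\tfrac12\codim c_Y(E).\qedhere
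\]
\end{proof}

The same argument applies to $Z\times\af^k\to X\times\af^k$. So \eqref{eq:test}
also holds on $Y\times\af^k$ for every $k$.

Call a point $y$ of a variety $V$ a \emph{point of weight one} if there is an
isomorphism of formal germs
\[
(V\times\af^k,(y,0))\cong(N\times\af^j,(0,0))
\]
for some $k,j\ge0$ and some symplectic cone $N$ of weight one and positive
dimension. The isomorphism need not respect any Poisson structure.

\begin{corollary}\label{cor:wt}
If $f$ is semismall, the variety $Y$ of Lemma \ref{lem:mmp} has no point of weight
one.
\end{corollary}

\begin{proof}
Suppose it has one, and let $\dim N=2c$. Lemma \ref{lem:sector} gives a divisor
over $N\times\af^j$ of log discrepancy at most $c$. Its center $0\times\af^j$ has
codimension $2c$ and lies in the singular locus. Transporting this divisor to
$Y\times\af^k$ contradicts \eqref{eq:test}.
\end{proof}

We need two further sources of divisors with small log discrepancy. They are
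established in sections 4 and 5.

\begin{proposition}\label{prop:poisson}
Let $Y$ be a symplectic variety, and let $S$ be an irreducible closed Poisson
subvariety of codimension $2c>0$ with ideal $I_S$. There is a divisor $E$ with
center $S$ such that $A_Y(E)\le c\,\ord_E(I_S)$.
\end{proposition}

\begin{proposition}\label{prop:four}
Over an isolated singular point of a four-dimensional symplectic variety there is
a divisor of log discrepancy at most $2$.
\end{proposition}

Now let $X$ and $f$ be as in Theorem \ref{thm:main}, and let $\pi:Y\to X$ be given
by Lemma \ref{lem:mmp}.

\medskip\noindent\textbf{Proof of the first assertion and of (1).}
The variety $Y$ is terminal, so by Theorem \ref{thm:leaves} each component of
$\Sing Y$ has even codimension at least four. Suppose a component $S$ has
codimension four, and put $\dim S=2k$.

Shrink $Y$ around the generic point of $S$. We may assume that $S=\Sing Y$ is
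smooth, and that there are functions $x_1,\dots,x_{2k}$ for which the matrix
$(\{x_i,x_j\})$ is invertible. The map $(x_i):Y\to\af^{2k}$ is then \'etale on $S$.
Choose a log resolution $W\to Y$ which is an isomorphism over $Y-S$ and for which
the preimage of $S$ is a divisor $\bigcup E_i$.

Let $Y_b$ and $W_b$ be the fibers over a general $b\in\af^{2k}$. Then $Y_b$ is
normal of dimension four. Since it is cut out by a regular sequence, its singular
locus is the nonempty finite set $S\cap Y_b$. The form $\omega$ is nondegenerate on
the smooth locus of $Y_b$, because $(\{x_i,x_j\})$ is invertible, and it extends to
$W_b$. So Proposition \ref{prop:four} applies to $Y_b$.

The map $W_b\to Y_b$ is a log resolution. Its exceptional divisors are the
components of $E_i\cap W_b$, for those $E_i$ which dominate $S$, and their log
discrepancies are the numbers $A_Y(E_i)$. By \eqref{eq:A}, every divisor over a
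singular point of $Y_b$ has log discrepancy at least the smallest of these
numbers. Hence some $E_i$ with center $S$ has $A_Y(E_i)\le2$. This contradicts
\eqref{eq:test}. So $\codim\Sing Y\ge6$, and $Y$ is smooth if $\dim X\le4$.

\medskip\noindent\textbf{Proof of (2).}
Suppose $S$ is a component of $\Sing Y$, of codimension $2c$. Since $\pi$ is
Poisson, $T=\pi(S)$ is a Poisson subvariety of $X$. So it is the closure of a leaf,
of codimension $2c'\ge2c$. We have $I_T\cO_Y\subset I_S$, and therefore the divisor
of Proposition \ref{prop:poisson} satisfies
\[
A_Y(E)\le c\,\ord_E(I_S)\le c'\ord_E(I_T).
\]

Shrink $X$ around the generic point of $T$. We may assume that the scheme
$f^{-1}(T)$ is a normal log canonical local complete intersection, all of whose
components dominate $T$. Let $e$ be the codimension of the component containing
$c_Z(E)$. Then $e\ge c'$ by \eqref{eq:ss}. The pair $(Z,e\cdot f^{-1}(T))$ is log
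canonical near this component. This is clear in the smooth case, and in general it
is inversion of adjunction \cite{EM04}. Thus
\[
A_Z(E)\ge e\,\ord_E(I_T)\ge A_Y(E),
\]
which contradicts \eqref{eq:strict}. So $Y$ is smooth.

\medskip\noindent\textbf{Proof of (3) and of Corollary \ref{cor:moduli}.}
If $m=1$, then $M_v$ is smooth. If $(m,v_0^2)=(2,2)$, it has a projective symplectic
resolution \cite{OG99,LS06}. In the remaining cases $M_v$ is a locally factorial
symplectic variety whose singular locus has codimension at least four
\cite{KLS06}, so it is terminal \cite{Na01b}. We can therefore take $Y=M_v$ in Lemma
\ref{lem:mmp}, for any resolution. By Corollary \ref{cor:wt} it suffices to find a
point of weight one.

Take non-isomorphic stable sheaves $F_1,F_2$ with Mukai vectors $v_0$ and
$(m-1)v_0$; they exist by \cite{KLS06}. Put $F=F_1\oplus F_2$. By
\cite[\S4]{KLS06}, the formal germ of $M_v$ at $F$ is $\kappa^{-1}(0)/\!\!/\cc^*$.
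Here
\[
\kappa:\Ext^1(F,F)\to\Ext^2(F,F)_0\cong\cc
\]
is an invariant formal function whose leading term is the Yoneda square. The group
$\cc^*$ acts trivially on $\Ext^1(F_i,F_i)$. It acts with weights $\pm1$ on the dual
spaces $\Ext^1(F_1,F_2)$ and $\Ext^1(F_2,F_1)$, which have dimension
$k=(m-1)v_0^2\ge4$.

In dual coordinates on these two spaces, the leading term of $\kappa$ is
$\sum x_iy_i$. Moreover $\kappa$ vanishes on the fixed subspace, because $F_1$ and
$F_2$ are unobstructed. By the equivariant Morse lemma with parameters we may
assume $\kappa=\sum x_iy_i$. So the germ is the product of a smooth germ with the
cone of traceless $k\times k$ matrices of rank at most one. This cone has weight one
for the Kirillov--Kostant form.

\medskip
In cases (4)--(6), $X$ is a symplectic cone. By Theorem \ref{thm:flop} and Corollary
\ref{cor:wt} we have the following.
\begin{equation}\label{eq:none}
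\begin{minipage}{0.8\textwidth}
If a symplectic cone has a projective semismall resolution, then none of its
$\qq$-factorial terminalizations has a point of weight one.
\end{minipage}
\end{equation}

\medskip\noindent\textbf{Proof of (4).}
By \cite{Na09,Fu10}, $X$ has a $\qq$-factorial terminalization of the form
$G\times^P(\mathfrak n\times N)$. Here $P\subset G$ is parabolic, possibly equal to
$G$, with nilradical $\mathfrak n$, and $N$ is the normalization of a nilpotent orbit
closure in the Levi factor. The cone $N$ has weight one, and the terminalization is
locally the product of $N$ with a smooth variety. By \eqref{eq:none}, $N$ is a point.
So the terminalization is $T^*(G/P)$.

\medskip\noindent\textbf{Proof of (5).}
We use the following results of \cite[\S\S1, 3, 6]{BS21}, where
$p(\beta)=1-\frac12(\beta,\beta)$.
\begin{itemize}
\item If $\fM_0(\alpha)$ has no projective symplectic resolution, its canonical
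decomposition has a direct factor $\fM_0(m\beta)$, where $\beta$ is an indivisible
root, $m\ge2$, $p(\beta)\ge2$ and $(m,p(\beta))\ne(2,2)$.
\item For a generic stability parameter $\theta$, the map
$\fM_0(m\beta,\theta)\to\fM_0(m\beta)$ is a $\qq$-factorial terminalization, and there
are $\theta$-stable representations of dimension $j\beta$ for every $j\ge1$.
\item The germ of $\fM_0(m\beta,\theta)$ at a polystable representation is the germ at
the origin of the quiver variety of its Ext-quiver.
\end{itemize}
Suppose such a factor exists. It has a projective semismall resolution by Lemma
\ref{lem:product}. Consider the sum of two non-isomorphic stable representations of
dimensions $\beta$ and $(m-1)\beta$. Its Ext-quiver has two vertices of dimension
one, some loops, and $k=(m-1)(2p(\beta)-2)\ge4$ edges joining the two vertices. The
germ at this point is again the product of a smooth germ with the cone of traceless
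$k\times k$ matrices of rank at most one. This contradicts \eqref{eq:none}.

\medskip\noindent\textbf{Proof of (6).}
We recall the relevant facts from \cite[\S2]{KWWY}. For dominant coweights
$\mu\le\lambda$, the slice $\cW^\lambda_\mu$ is a symplectic cone of weight one under
loop rotation. Its vertex has an open neighborhood in $\Gr^\lambda$ of the form
$\af^d\times\cW^\lambda_\mu$. Write $\lambda=\lambda_1+\dots+\lambda_r$ as a sum of
fundamental coweights, and let
\[
\rho:V=\Gr^{\lambda_1}\,\widetilde\times\cdots\widetilde\times\,\Gr^{\lambda_r}
\longrightarrow\Gr^\lambda
\]
be the convolution map. Then $Y'=\rho^{-1}(\cW^\lambda_\mu)$ is a $\qq$-factorial
terminalization of the slice. By equivariance, $\af^d\times Y'$ is open in $V$.

The variety $V$ is \'etale locally isomorphic to $\prod\Gr^{\lambda_i}$. Each of its
germs is therefore the product of a smooth germ with the germ at the vertex of some
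$\prod\cW^{\lambda_i}_{\nu_i}$. So every singular point of $Y'$ has weight one. By
\eqref{eq:none}, $Y'$ is smooth. This completes the proof of Theorem
\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:lie}]
A semismall resolution of an orbit closure is also a semismall resolution of its
normalization. So (1) follows from the proof of Theorem \ref{thm:main}(4) and the
semismallness of symplectic resolutions.

For (2), if all $\lambda_i$ are minuscule, then $V$ is smooth and $\rho$ is a semismall
resolution \cite[\S4]{MV07}. Conversely, suppose $\Gr^\lambda$ has a projective
semismall resolution. Let $\mu$ index its unique closed $G[[t]]$-orbit. By Lemma
\ref{lem:product} the slice $\cW^\lambda_\mu$ has such a resolution too, so $Y'$ is
smooth. The set $\rho(\Sing V)$ is closed and $G[[t]]$-stable, and it misses the closed
orbit. Hence it is empty, and each $\Gr^{\lambda_i}$ is smooth. If $\lambda_i$ were not
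minuscule, there would be a dominant $\nu<\lambda_i$. The slice $\cW^{\lambda_i}_\nu$
would then be singular by Lemma \ref{lem:sector}, a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that over every isolated symplectic singularity of dimension $2c$ there is a
divisor of log discrepancy at most $c$. Then the proof of (1) works in all dimensions,
and every symplectic variety with a projective semismall resolution has a symplectic
one. Our argument for $c=2$ does not extend to larger $c$, since the residues in
section 5 no longer have constant sign.

Isolatedness matters here. The deepest leaf of $M_{2n}$ has codimension $6n-6$. By the
discrepancies recorded in \cite[\S3]{CK07}, the smallest log discrepancy over it is
$4n-5$, which exceeds $3n-3$ for $n\ge3$.
\end{remark}

\section{Analysis of the blow-up of a Poisson ideal}

In this section we prove Proposition \ref{prop:poisson}. The idea is that on the
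blow-up of a Poisson ideal, the pole of the Poisson bivector is bounded by the ideal
itself. Calculations of this kind go back to Polishchuk \cite{Po97} and Beauville
\cite{Be00}.

Let $\dim Y=2n$ and $k=n-c$. By Theorem \ref{thm:leaves} we may shrink $Y$ around the
generic point of $S$ so that $Y=\Spec R$ and there are $x_1,\dots,x_{2k}\in R$ with
$(\{x_i,x_j\})$ invertible. Put $I=I_S$, so that $\{R,I\}\subset I$. Let $\Pi$ be the
Poisson bivector and let $\xi_i=\{x_i,\cdot\}$.

At each smooth point of $Y$ the vectors $\xi_i$ span a symplectic subspace of the
tangent space. Hence
\[
\Xi=\xi_1\wedge\dots\wedge\xi_{2k}\wedge\Pi^c
\]
vanishes nowhere on the smooth locus. Since $Y$ is normal, the function
$\langle\Xi,\omega^n\rangle$ is a unit of $R$.

Let $E$ be a component of the exceptional divisor of the normalized blow-up of $I$
which dominates $S$. Choose $t\in I$ with $\ord_Et=\ord_EI$, and put $R'=R[I/t]$. The
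valuation ring $\cO_E$ is a localization of the normalization of $R'$. So its residue
field $\kappa$ has a transcendence basis given by elements $a_1,\dots,a_{2n-1}\in R'$.
The residue sequence
\[
0\to\Omega^1_\kappa\to\Omega^1_{\cO_E}(\log E)\otimes\kappa\to\kappa\to0
\]
shows that
\begin{equation}\label{eq:basis}
dt/t,\ da_1,\ \dots,\ da_{2n-1}
\end{equation}
is a basis of $\Omega^1_{\cO_E}(\log E)$. Indeed, the $da_i$ give a basis of
$\Omega^1_\kappa$, and $dt/t$ has residue $\ord_Et\ne0$. Let $\Theta$ be the dual
module of logarithmic vector fields.

\begin{lemma}
We have $\xi_i\in\Theta$ and $t\,\Pi\in\bigwedge^2\Theta$.
\end{lemma}

\begin{proof}
For $x\in R$ and $g,h\in I$ we have
\begin{gather*}
\Bigl\{x,\frac gt\Bigr\}=\frac{\{x,g\}}t-\frac gt\cdot\frac{\{x,t\}}t,\qquad
\Bigl\{\frac gt,t\Bigr\}=\frac{\{g,t\}}t,\\
t\Bigl\{\frac gt,\frac ht\Bigr\}
=\frac{\{g,h\}}t-\frac gt\cdot\frac{\{t,h\}}t-\frac ht\cdot\frac{\{g,t\}}t.
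\end{gather*}
All the brackets on the right lie in $I$, so the three expressions lie in $R'$. By
the Leibniz rule, for $x\in R$ and $a,b\in R'$ the elements
\[
\{x,a\},\qquad\{x,t\}/t,\qquad t\{a,b\},\qquad\{a,t\}
\]
all lie in $R'$. Up to sign, the values of $\xi_i$ and of $t\,\Pi$ on the basis
\eqref{eq:basis} are of these forms.
\end{proof}

It follows that $t^c\,\Xi\in\bigwedge^{2n}\Theta$. Let $z$ be a uniformizer of $\cO_E$.
By the definition of log discrepancy, $\omega^n$ is $z^{A_Y(E)}$ times a generator of
$\Omega^{2n}_{\cO_E}(\log E)$. Hence $z^{A_Y(E)}$ divides
$t^c\langle\Xi,\omega^n\rangle$ in $\cO_E$. Since the pairing is a unit,
$A_Y(E)\le c\,\ord_Et=c\,\ord_EI$.\qed

\section{Hilbert series of a four-dimensional cone}

In this section we prove Proposition \ref{prop:four}. The argument is an orbifold
variant of the Hilbert polynomial method of Kobayashi and Ochiai \cite{KO73}.

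By Theorem \ref{thm:cone} we may assume that the singular point is the vertex of a
hyperk\"ahler cone $N=\Spec R$, with $U=N-0$ smooth. The link is a compact 3-Sasakian
manifold, so its Reeb field generates a circle in $Sp(1)$. We grade $R$ by this
circle. Then $\omega$ has weight 2, although the action need not be faithful. A
nonzero element of $R_1$ would make the link a round sphere and the vertex smooth, by
the Lichnerowicz--Obata theorem \cite[\S2]{GMSY}. Therefore
\begin{equation}\label{eq:R1}
R_1=0.
\end{equation}

Assume from now on that every divisor with center $0$ has log discrepancy greater
than 2. We shall reach a contradiction.

\begin{lemma}\label{lem:eigen}
If $\zeta\ne1$ fixes $y\in U$, its eigenvalues on $T^*_yU$ are $1,\zeta^2,\zeta,\zeta$.
\end{lemma}

\begin{proof}
Let $w\ge2$ be the order of $\zeta$. The form $\omega$ pairs the weights of $\mu_w$ on
$T^*_yU$ so that each pair sums to 2 modulo $w$. The orbit direction has weight 0. So
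the conormal weights are $2,a,2-a$ for some $a$.

In the notation of Lemma \ref{lem:sector} we have $e_1=w-2$, and $e_2+e_3$ is $w-2$ or
$2w-2$. In the first case that lemma gives a divisor with log discrepancy at most
$(4+2(w-2))/w=2$, which we have excluded. So $e_2=e_3=w-1$, that is, $a\equiv1$.
\end{proof}

Thus the fixed locus $U^\zeta$ is a finite union of orbits for $\zeta\ne\pm1$, and
$U^{-1}$ is empty or a smooth surface. Let $H(t)=\sum_m\dim R_m\,t^m$. Its poles are
roots of unity. Let $H_\zeta(t)$ be the Hilbert series of the closure of $U^\zeta$. The
next lemma is the leading term of the Lefschetz formula.

\begin{lemma}\label{lem:pole}
Let $\zeta\ne1$ be a root of unity. If $U^\zeta$ is empty, $H$ is regular at $\zeta$.
Otherwise let $\delta_\zeta$ be the determinant of $1-\zeta$ on the conormal bundle of
$U^\zeta$. Then $H-H_\zeta/\delta_\zeta$ has a pole of order less than $\dim U^\zeta$ at
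$t=\zeta$.
\end{lemma}

\begin{proof}
Choose homogeneous generators of $R$. Let $g_1,\dots,g_s$ be those whose degrees $d_i$
satisfy $\zeta^{d_i}\ne1$. They define the fixed scheme of $\zeta$, which is smooth on
$U$. If $K_j$ denotes their Koszul homology, then
\[
\prod_i(1-t^{d_i})\cdot H(t)=\sum_j(-1)^jH_{K_j}(t).
\]
Each $K_j$ is a finite graded module over $R/(g_1,\dots,g_s)$. If $U^\zeta$ is empty,
these modules have finite length, and the first assertion follows.

Otherwise $K_j$ restricts on $U^\zeta$ to $\bigwedge^jB$, where $B$ is the kernel of the
surjection from $\bigoplus_i\cO_{U^\zeta}(-d_i)$ onto the conormal bundle. Split $K_j$
according to degrees modulo the order of $\zeta$. This shows that the leading term of
$H_{K_j}$ at $\zeta$ is $\operatorname{tr}(\zeta\,|\bigwedge^jB)$ times that of
$H_\zeta$. Finally,
\[
\sum_j(-1)^j\operatorname{tr}\bigl(\zeta\,|\,{\textstyle\bigwedge^j}B\bigr)
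=\det(1-\zeta\,|\,B)=\prod_i(1-\zeta^{d_i})\big/\delta_\zeta.\qedhere
\]
\end{proof}

Put $P(t)=(1-t)^4H(t)$. The ring $R$ is Gorenstein, and its canonical module is
generated by $\omega^2$ in degree 4. So $H(1/t)=t^4H(t)$ by \cite{St78}, and hence
$P(1/t)=P(t)$. Thus $P$ is a rational function of $x=t+t^{-1}$. Since $\dim N=4$, and by
\eqref{eq:R1},
\begin{equation}\label{eq:P}
0<P(1)<\infty,\qquad P(t)=1-4t+O(t^2).
\end{equation}

We claim that, as a function of $x$, $P$ has only simple poles, and that their residues
are negative.

Let $\zeta\ne\pm1$. Then $\delta_\zeta=(1-\zeta^2)(1-\zeta)^2$ by Lemma \ref{lem:eigen}.
An orbit in $U^\zeta$ with stabilizer $\mu_w$ contributes $1/(1-t^w)$ to the polar part
of $H_\zeta$. Since $dx/dt=1-t^{-2}$, its contribution to the residue of $P$ at
$x=\zeta+\zeta^{-1}$ is
\[
\frac{(1-\zeta)^4}{(1-\zeta^2)(1-\zeta)^2}\cdot\Bigl(-\frac\zeta w\Bigr)\cdot(1-\zeta^{-2})
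=\frac{\zeta+\zeta^{-1}-2}{w}<0.
\]

Now let $\zeta=-1$, and suppose $U^{-1}$ is nonempty. Then $\delta_{-1}=4$. The series
$H_{-1}$ is even in $t$, so its leading term at $t=-1$ is $\gamma/(1+t)^2$ with
$\gamma>0$. The leading term of $P$ there is
\[
\frac{4\gamma}{(1+t)^2}=\frac{4\gamma}{t(x+2)}.
\]
This is a simple pole at $x=-2$ with residue $-4\gamma$, which proves the claim.

Since $P=1$ at $x=\infty$, we can write
\[
P=1-\sum_i\frac{r_i}{x-x_i},\qquad r_i>0,\quad -2\le x_i<2.
\]
As $1/(x-x_i)=t+O(t^2)$, the expansion in \eqref{eq:P} gives $\sum r_i=4$. Evaluating
at $t=1$, that is at $x=2$, we get
\[
P(1)=1-\sum_i\frac{r_i}{2-x_i}\le1-\frac14\sum_ir_i=0.
\]
This contradicts \eqref{eq:P} and proves Proposition \ref{prop:four}.\qed

\end{document}
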